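\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\far}{\mathrm{far}}
\newcommand{\W}{\mathcal W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A T(1) theorem on product spaces without kernel estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a bi-parameter $T(1)$ theorem in which the kernel estimates are replaced by scalar $L^2$ off-diagonal tests on tensor products. The exponent $2$, the number of parameters and the range of $L^p$ bounds are optimal. We also show that the $T(1)$ theorem of Pott and Villarroya needs an additional hypothesis.
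\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical introduction}

By the theorem of David and Journ\'e \cite{DJ}, an operator with a standard kernel is bounded on $L^2$ exactly when it is weakly bounded and $T(1),T^*(1)\in\BMO$. After the work of R.~Fefferman and Stein \cite{FS} on convolution operators, Journ\'e \cite{J} found the analogue on product spaces, in the language of vector valued kernels.

Pott and Villarroya \cite{PV} proposed to replace this language by scalar conditions, obtained by combining one classical condition in each variable. Their idea shaped the later theory. Martikainen \cite{M} proved a dyadic representation theorem under conditions of this kind, and Grau de la Herr\'an \cite{G} showed that for bounded operators his conditions are equivalent to Journ\'e's. There are extensions to more parameters \cite{O} and to non-doubling measures \cite{HM}. Airta, Martikainen and Vuorinen \cite{AMV} lowered H\"older continuity to a logarithmic Dini condition, and in one parameter Li \cite{L} has reached the plain Dini condition.

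All these results assume pointwise kernel estimates. In one parameter there are also $T(1)$ theorems based on $L^2$ off-diagonal estimates, for instance \cite{B,FK}. Here we prove such a theorem on product spaces, testing the operator on tensor products only.

\subsection{On the theorems of Journ\'e and of Pott and Villarroya}

Journ\'e's operators have, in each variable, a standard kernel with values in the Calder\'on--Zygmund operators of the other variable. This contains two pieces of information: a scalar \emph{full kernel} with product estimates, and bounds for the \emph{partial kernels} in the operator norm of $L^2$. His theorem says that $T$ and its partial adjoint $T_1$ are both bounded on $L^2$ if and only if $T$ has a vector valued weak boundedness property and $T(1),T^*(1),T_1(1),T_1^*(1)$ belong to product $\BMO$.

The main theorem of \cite{PV} keeps the full kernel, but controls the partial kernels only on pairs of smooth bump functions. This is not enough: we show that both implications of that theorem fail as stated (Theorem~\ref{sharp}(i)). The gap is in the lemma of \cite[Section 8]{PV} that produces off-diagonal decay in $\BMO$. There an estimate for bump functions is applied to an arbitrary $H^1$ atom. The cancellative case of \cite{PV} is not affected. Neither is \cite{M}, where the partial kernels are tested on rough functions.

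It turns out that the kernels themselves can be dispensed with. Our main result, Theorem~\ref{main}, adds the missing condition in a weak form and replaces every kernel estimate by an $L^2$ off-diagonal test. As \cite{PV} intended, no operator is assumed to be bounded, and each hypothesis concerns only the numbers $\ip{T(u_1\otimes u_2)}{v_1\otimes v_2}$. The theorem contains Journ\'e's. It also shows that on $\R\times\R$ his assumption on the full kernel is superfluous exactly when the H\"older exponent of the partial kernels exceeds $1/2$.

Tests on tensor products do not control individual blocks of the wavelet matrix in the Hilbert--Schmidt norm, so the usual almost diagonal estimates do not suffice. We use two other tools. For the cancellative part we freeze the output in one variable and the input in the other, which leaves tensor products on both sides. For the partial paraproducts we use the vector Carleson embedding theorem of Katz \cite{K} and Nazarov, Treil and Volberg \cite{NTV}, whose constant is logarithmic in the dimension. The division into nine terms follows \cite{PV,M}, and links between product $\BMO$ and operator $\BMO$ go back at least to \cite{PS}.

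One would like the same theorem with $L^1$ tests, with Dini decay, for all $p$, and in any number of parameters. We prove that each of these four statements is false. In particular our result is not comparable with \cite{AMV}, where the modulus is weaker but the estimates are pointwise. As in \cite{J,PV}, we characterize the boundedness of $T$ and $T_1$ together; see \cite{MO} and Remark~\ref{alone} for $T$ alone.

Section~\ref{s:def} contains the statements and Section~\ref{s:app} the applications. Section~\ref{s:T1} defines $T(1)$, and Section~\ref{s:bump} estimates the action of the form on wavelets. The cancellative part is treated in Sections~\ref{s:L2} and~\ref{s:Lp}, and the paraproducts in Section~\ref{s:para}. The counterexamples are in Section~\ref{s:ex}. An appendix proves the embedding theorem in the form we need.

\section{Definitions and statement of the main theorem}\label{s:def}

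We write $\ip fg=\int fg$. Cubes have sides parallel to the axes, $c(Q)$ and $\ell(Q)$ are the centre and side length of $Q$, and $\lambda Q$ is its concentric dilate. An integer $N\ge1$ is fixed throughout.

\begin{definition}\label{pairs}
A \emph{bump adapted to} a cube $Q\subset\R^d$ is a function $u\in C_c^N(\R^d)$ that vanishes outside $Q$ and satisfies $\|\partial^\alpha u\|_\infty\le|Q|^{-1/2}\ell(Q)^{-|\alpha|}$ for $|\alpha|\le N$.

Let $0<\delta\le1$. We call $(u,v)$ a \emph{near pair} if $u$ and $v$ are bumps adapted to the same cube. We call it a \emph{far pair} if one of the two functions is a bump with mean zero adapted to a cube $Q$, and the other is a function $w\in C_c^N$ that vanishes outside $2^{k+2}Q\setminus2^kQ$, for some $k\ge1$, and satisfies
\begin{equation}\label{far}
\|w\|_2\le2^{k(d/2+\delta)}.
\end{equation}
A \emph{test pair} is a near pair or a far pair.
\end{definition}

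On each $\R^d$ we fix a real, compactly supported orthonormal wavelet basis $(\psi_I)$ of class $C^N$ that comes from a multiresolution analysis \cite{D,Me}. The index $I$ stands for a dyadic cube together with one of the $2^d-1$ wavelet types. Let $\phi_I$ be the scaling function of the cube, normalized by $\int\phi_I=1$. For some $\kappa\ge1$, the functions $\psi_I$ and $|I|^{1/2}\phi_I$ are bounded multiples of bumps adapted to $\kappa I$. Moreover $\int\psi_I=0$ and
\begin{equation}\label{orth}
\ip{\phi_I}{\psi_J}=0\qquad\text{if }\ell(J)\le\ell(I).
\end{equation}
Let $P_j$ be the orthogonal projection onto the closed span of the $\phi_I$ with $\ell(I)=2^{-j}$, which is also that of the $\psi_I$ with $\ell(I)>2^{-j}$. If $u\in C_c^N$, then $P_ju\to u$ in $C^N$ as $j\to\infty$.

We measure $\BMO$, and the product $\BMO$ of Chang and Fefferman \cite{CF}, through the wavelet coefficients $\beta_L=\beta(\psi_L)$ and $\sigma_{IL}=\sigma(\psi_I\otimes\psi_L)$:
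\[
\|\beta\|_{\BMO}^2=\sup_Q\frac1{|Q|}\sum_{L\subset Q}|\beta_L|^2,\qquad
\|\sigma\|_{\BMO_{\rm prod}}^2=\sup_\Omega\frac1{|\Omega|}\sum_{I\times L\subset\Omega}|\sigma_{IL}|^2 .
\]
Here $Q$ runs over dyadic cubes and $\Omega$ over open sets of finite measure.

Let $\Lambda(f,g)=\ip{Tf}{g}$ be a bilinear form on the algebraic tensor product $C_c^N(\R^{d_1})\otimes C_c^N(\R^{d_2})$. We abbreviate
\[
\Lambda(u_1,v_1;u_2,v_2)=\Lambda(u_1\otimes u_2,v_1\otimes v_2).
\]
The adjoint form $\Lambda_i$, with operator $T_i$, is obtained by interchanging $u_i$ and $v_i$, and $\Lambda_0=\Lambda$. A form is bounded on $L^p$ if $|\Lambda(f,g)|\le C\|f\|_p\|g\|_{p'}$ on its domain. Test pairs in $\R^{d_i}$ are taken with an exponent $\delta_i\in(0,1]$.

\begin{definition}
$\Lambda$ is an \emph{off-diagonal form} if there is $C$ such that:
\begin{enumerate}
\item[(OD1)] $|\Lambda(u_1,v_1;u_2,v_2)|\le C$ whenever $(u_1,v_1)$ and $(u_2,v_2)$ are test pairs and at least one of them is far;
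\item[(OD2)] for every far pair $(u_1,v_1)$,
\[
\|\Lambda(u_1,v_1;1,\cdot)\|_{\BMO}+\|\Lambda(u_1,v_1;\cdot,1)\|_{\BMO}\le C,
\]
and likewise with the two variables interchanged.
\end{enumerate}
It satisfies the \emph{weak boundedness condition} if the bound in (OD1) also holds for two near pairs.
\end{definition}

Condition (OD1) gives a meaning to all the expressions containing the constant function $1$; see Section~\ref{s:T1}.

\begin{theorem}[Bi-parameter $T(1)$ theorem]\label{main}
For an off-diagonal form $\Lambda$ the following are equivalent.
\begin{enumerate}
\item $\Lambda_0,\Lambda_1,\Lambda_2$ are bounded on $L^2(\R^{d_1}\times\R^{d_2})$.
\item $\Lambda$ satisfies the weak boundedness condition, and
\begin{enumerate}
\item $T(1),T^*(1),T_1(1),T_1^*(1)\in\BMO_{\rm prod}$;
\item the bounds in {\rm(OD2)} also hold for near pairs.
\end{enumerate}
\end{enumerate}
In this case the three forms are bounded on $L^p$ for all $1<p<\infty$ with
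\begin{equation}\label{range}
\Big|\frac1p-\frac12\Big|<\min\Big\{\frac{\delta_1}{d_1},\frac{\delta_2}{d_2}\Big\}.
\end{equation}
\end{theorem}

To describe the sense in which this is optimal, consider two substitutes for \eqref{far}:
\begin{align}
\|w\|_{r'}&\le|2^kQ|^{1/r'}\,2^{k\delta}\,|Q|^{-1/2},&&1\le r\le\infty,\label{farr}\\
\|w\|_2&\le2^{kd/2}k^\alpha,&&\alpha>1.\label{farlog}
\end{align}
The first tests the operator in $L^r$. It is \eqref{far} for $r=2$, it corresponds to pointwise kernel bounds for $r=\infty$, and the resulting hypothesis weakens as $r$ decreases. The second corresponds to a Dini-type modulus.

\begin{theorem}\label{sharp}\
\begin{enumerate}
\item[(i)] On $\R\times\R$ there are two bilinear Calder\'on--Zygmund forms in the sense of \cite{PV}, with $\delta=1$, that satisfy the mixed WB-CZ conditions of that paper and have the following properties. The first satisfies {\rm(2)} and is unbounded on $L^2$. The second satisfies {\rm(1)} and has $T(1)\notin\BMO_{\rm prod}$. Thus {\rm(OD2)} is needed in both implications.
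\item[(ii)] For every $1\le r<2$ there is $\delta=\delta_1=\delta_2>0$ such that {\rm(2)} does not imply {\rm(1)} on $\R\times\R$ when \eqref{far} is replaced by \eqref{farr}.
\item[(iii)] For no $\alpha>1$ does {\rm(2)} imply {\rm(1)} on $\R\times\R$ when \eqref{far} is replaced by \eqref{farlog}.
\item[(iv)] For every $1\le r<\infty$ there are $\delta>0$ and a form on $\R\times\R\times\R$ that is uniformly bounded on triples of test pairs defined by \eqref{farr}, vanishes whenever one argument is the constant $1$, and is unbounded on $L^2$.
\item[(v)] For all $d_i,\delta_i$ and every $1<p<\infty$ that violates \eqref{range}, some off-diagonal form satisfies {\rm(1)} and {\rm(2)} and is unbounded on $L^p$.
\end{enumerate}
\end{theorem}

\section{Applications}\label{s:app}

Suppose that a bilinear map $U$ on $C_c^N(\R^d)$, with values in a Banach space, is represented on functions with disjoint supports by a kernel such that
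\begin{equation}\label{smooth}
\|K(x,t)-K(x',t')\|\le C\,\frac{(|x-x'|+|t-t'|)^\delta}{|x-t|^{d+\delta}}
\end{equation}
when $2(|x-x'|+|t-t'|)\le|x-t|$. Let $v$ have mean zero and vanish outside $Q$, and let $w$ vanish outside $2^{k+2}Q\setminus2^kQ$, $k\ge1$. Subtracting the value of the kernel at $c(Q)$ gives
\begin{equation}\label{kerfar}
\|U(w,v)\|+\|U(v,w)\|\lesssim2^{-k(d/2+\delta)}\|v\|_2\|w\|_2 .
\end{equation}
In particular $U$ is uniformly bounded on far pairs.

For an operator of Journ\'e's class, \eqref{kerfar} says that $\Lambda(u_1,v_1;\cdot,\cdot)$ is a Calder\'on--Zygmund operator with norm $O(1)$ for every far pair $(u_1,v_1)$. So (OD1) and (OD2) hold. The kernel and WB-CZ hypotheses of \cite{PV} give (OD1) in the same way, and a form that is continuous on Schwartz functions extends to $C_c^N$ for large $N$. Hence:

\begin{corollary}
The equivalence in Theorem~\ref{main} holds for Journ\'e's operators, and for the forms of \cite{PV} that also satisfy {\rm(OD2)}.
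\end{corollary}

The next application assumes nothing about a full kernel.

\begin{corollary}\label{nofull}
Suppose that, for $i=1,2$ and $u_i,v_i$ with disjoint supports, $\Lambda$ is represented in the $i$-th variable by a kernel $K^i(x_i,t_i)$ with values in the bounded operators on $L^2(\R^{d_{3-i}})$. Suppose that $K^i$ satisfies \eqref{smooth} in the operator norm with exponent $\delta_i\in(0,1]$. If
\begin{equation}\label{thresh}
4\delta_1\delta_2>d_1d_2,
\end{equation}
then $\Lambda$ is an off-diagonal form with some exponents $\varepsilon_1,\varepsilon_2>0$. So {\rm(1)} and {\rm(2)} of Theorem~\ref{main} are equivalent.
\end{corollary}

\begin{proof}
Condition \eqref{thresh} says that $\sum_id_i/(d_i+2\delta_i)<1$. So there are $\tau_1,\tau_2>0$ with $\tau_1+\tau_2=1$ and $\tau_i(d_i/2+\delta_i)=d_i/2+\varepsilon_i$, where $\varepsilon_i>0$.

Let $u_1,v_1,u_2,v_2$ have $L^2$ norm at most $1$. If $u_i,v_i$ are placed as in \eqref{kerfar}, with $k=k_i$, then $|\Lambda(u_1,v_1;u_2,v_2)|\lesssim2^{-k_i(d_i/2+\delta_i)}$. If this happens for both $i$, a geometric mean gives the bound $\prod_i2^{-k_i(d_i/2+\varepsilon_i)}$. This proves (OD1).

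Now let $(u_1,v_1)$ be far and let $v_2$ be a finite combination of the $\psi_L$ with $L\subset Q$. Decompose $1=\sum_{k\ge0}\eta_k$ relative to $\kappa Q$, as at the beginning of the next section. The same two bounds give $|\Lambda(u_1,v_1;\eta_k,v_2)|\lesssim2^{-k\varepsilon_2}|Q|^{1/2}\|v_2\|_2$. Summation in $k$ and symmetry give (OD2).
\end{proof}

\begin{remark}
Condition \eqref{thresh} is sharp. Suppose it fails. Put $A_k=2^{kd_2}$ and $B_k=2^{2k\delta_1}$, take nonzero smooth $\zeta_i\ge0$ supported in $1\le|t_i|\le2$, and let
\[
F(t)=\sum_{k\ge1}A_k^{-d_1}B_k^{-d_2}\zeta_1(t_1/A_k)\,\zeta_2(t_2/B_k).
\]
Since $A_k^{\delta_1}=B_k^{d_2/2}$ and $B_k^{\delta_2}\le A_k^{d_1/2}$, the $L^2$ norm of $\nabla_{t_i}^jF$ in the other variable is $O((1+|t_i|)^{-d_i-\delta_i-j})$ for $j=0,1$. Therefore $Tf=\ip fF\,\psi_I\otimes\psi_L$, with fixed $I,L$, has partial kernels as in the corollary. Both $T$ and $T_1$ are Hilbert--Schmidt. But $\int F=\infty$, so $T(1)$ does not even exist.
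\end{remark}

\section{Definition of $T(1)$ and of $\Lambda(u_1,v_1;1,\cdot)$}\label{s:T1}

The hypotheses of Theorem~\ref{main} persist when $\delta_i$ is decreased, and the range \eqref{range} is open. So until the end of Section~\ref{s:para} we assume $\delta_i<1$.

For a bilinear form $U$ on $C_c^N(\R^d)$, let $\|U\|_\far$ be the supremum of $|U|$ over far pairs, and $\|U\|$ its supremum over all test pairs. Every statement below has a transposed version, which we use without comment.

Fix a smooth $\chi$ with $1_{[-1,1]^d}\le\chi\le1_{[-2,2]^d}$. Given a cube $Q$, put $\chi_k(x)=\chi((x-c(Q))/2^k\ell(Q))$, $\eta_0=\chi_0$, and $\eta_k=\chi_k-\chi_{k-1}$ for $k\ge1$. Then $\sum_k\eta_k=1$, and for $k\ge1$ the function $\eta_k$ vanishes outside $2^{k+2}Q\setminus2^kQ$.

Let $v$ be a bump with mean zero adapted to $Q$, and let $u\in C_c^N$ vanish on $2^jQ$, where $j\ge2$. Summing over $k\ge j-1$ we obtain
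\begin{equation}\label{tail}
|U(u,v)|\lesssim\|U\|_\far\min\big\{2^{-j(d/2+\delta)}\|u\|_2,\ 2^{-j\delta}|Q|^{1/2}\|u\|_\infty\big\}.
\end{equation}
So if $\|U\|_\far<\infty$, we can define, for every bounded $u\in C^N$ and every $v\in C_c^N$ with mean zero,
\[
U(u,v)=\lim_{R\to\infty}U(\chi(\cdot/R)u,v)=\sum_{k\ge0}U(\eta_ku,v).
\]
The second bound in \eqref{tail} remains valid for such $u$.

Any two functions in $C_c^N$ are a multiple of a near pair. Hence (OD1) defines $\Lambda(u_1,v_1;1,v_2)$ when $v_2$ has mean zero. If $v_1$ also has mean zero, we set
\[
\ip{T(1)}{v_1\otimes v_2}=\Lambda(1,v_1;1,v_2)=\sum_{k_1,k_2\ge0}\Lambda(\eta_{k_1},v_1;\eta_{k_2},v_2).
\]
The terms are $O(2^{-k_1\delta_1-k_2\delta_2})$, so the two limits can be taken in either order. The other three symbols in (2a) are defined by transposition.

\begin{lemma}\label{local}
Let $v$ be a bump with mean zero adapted to $Q$, let $\lambda\ge\ell(Q)$, and let $u\in C^N$ satisfy $\|\partial^\alpha u\|_\infty\le\lambda^{-|\alpha|}$ for $|\alpha|\le N$. Then
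\[
|U(u,v)|\lesssim\|U\|\,|Q|^{1/2}\big(|u(c(Q))|+(\ell(Q)/\lambda)^\delta\big).
\]
\end{lemma}

\begin{proof}
On $2^{k+2}Q$ we have $|u|\lesssim m_k:=|u(c(Q))|+\min\{1,2^k\ell(Q)/\lambda\}$. Thus $(\eta_ku,v)$ is $O(2^{-k\delta}m_k|Q|^{1/2})$ times a test pair, which is near for $k=0$ and far for $k\ge1$. Sum in $k$, using $\delta<1$.
\end{proof}

Let $\W$ be the space of finite combinations of the functions $\psi_I\otimes\psi_L$.

\begin{lemma}\label{dense}
Let $\Lambda$ satisfy {\rm(OD1)} and the weak boundedness condition, and let $1<p<\infty$. If $\Lambda$ is $L^p$ bounded on $\W\times\W$, then it is $L^p$ bounded on its whole domain.
\end{lemma}

\begin{proof}
For $u\in C_c^N$, the finite wavelet sums $u^j=P_ju-P_{-j}u$ converge to $u$ in $L^p$ and $L^{p'}$. It suffices to show that $U(u^j,v)\to U(u,v)$ whenever $\|U\|<\infty$. Indeed, taking this limit successively in the four arguments shows that $\Lambda$ agrees with the continuous extension of its restriction to $\W\times\W$.

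Near pairs give $U(P_ju-u,v)\to0$. Next, $\|\partial^\alpha P_{-j}u\|_\infty\lesssim2^{-j(d+|\alpha|)}$, and $P_{-j}u$ is supported in a ball of radius $O(2^j)$ about the origin. Put $\zeta_i=2^{-id}\chi(2^{-i}\cdot)\int v/\int\chi$ and write
\[
v=(v-\zeta_0)+\sum_{0\le i<j}(\zeta_i-\zeta_{i+1})+\zeta_j .
\]
Each term contributes $O(2^{-jd})$ to $U(P_{-j}u,v)$. For the last one this is the bound for near pairs, and for the others it is Lemma~\ref{local}. So $U(P_{-j}u,v)\to0$.
\end{proof}

\section{$\Lambda$ applied to wavelets}\label{s:bump}

For two wavelet indices in $\R^d$ put $\rho(I,J)=\max\{\ell(I),\ell(J),|c(I)-c(J)|\}$. There are unique integers $a,b\ge0$ with
\[
2^a\ell(I)=2^b\ell(J)\le\rho(I,J)<2^{b+1}\ell(J).
\]
When $a,b$ are fixed, we denote this relation by $I\sim J$. Each $J$ is related to $O(2^{ad})$ indices $I$, and each $I$ to $O(2^{bd})$ indices $J$. Define
\[
\gamma_{IJ}(U)=U(\psi_I,\psi_J)-\ip{\psi_I}{\phi_J}U(1,\psi_J)-\ip{\phi_I}{\psi_J}U(\psi_I,1).
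\]

\begin{proposition}\label{rows}
For all $a,b\ge0$,
\begin{align*}
\sup_J\Big(\sum_{I\sim J}|\gamma_{IJ}(U)|^2\Big)^{1/2}&\lesssim2^{-b(d/2+\delta)}\|U\|,\\
\sup_I\Big(\sum_{J:\,I\sim J}|\gamma_{IJ}(U)|^2\Big)^{1/2}&\lesssim2^{-a(d/2+\delta)}\|U\|.
\end{align*}
In particular $|\gamma_{IJ}(U)|\lesssim2^{-\max(a,b)(d/2+\delta)}\|U\|$ when $I\sim J$.
\end{proposition}

\begin{proof}
By symmetry it is enough to prove the first estimate. Let $\|U\|=1$ and fix an integer $a_0$ with $2^{a_0}>3\kappa\sqrt d$.

Suppose that $\min(a,b)\ge a_0$. Then $|c(I)-c(J)|\ge2^b\ell(J)$, and $\kappa I$ is disjoint from $2^{b-a_0+2}\kappa J$. So the two corrections in $\gamma_{IJ}$ vanish. The estimate follows from the first bound in \eqref{tail}, applied to $u=\sum_{I\sim J}c_I\psi_I$ with $\sum|c_I|^2=1$.

Suppose that $\min(a,b)<a_0$. We claim that
\begin{equation}\label{entry}
|\gamma_{IJ}(U)|\lesssim2^{-\max(a,b)(d/2+\delta)}.
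\end{equation}
The claim is symmetric, so assume $a\le b$, that is, $\ell(J)\le\ell(I)$. By \eqref{orth}, $\gamma_{IJ}(U)=|I|^{-1/2}U(u,\psi_J)$ with $u=|I|^{1/2}(\psi_I-\ip{\psi_I}{\phi_J})$. Since $\int\phi_J=1$, we have $|u(c(J))|\lesssim\ell(J)/\ell(I)$. Lemma~\ref{local} with $\lambda=\kappa\ell(I)$ gives $|\gamma_{IJ}(U)|\lesssim2^{-(b-a)(d/2+\delta)}$, which is \eqref{entry} because $a<a_0$.

By \eqref{entry}, the $\ell^2$ norm over $I\sim J$ is $O(2^{ad/2}2^{-\max(a,b)(d/2+\delta)})$. This is $O(2^{-b(d/2+\delta)})$ both when $a<a_0$ and when $b<a_0$.
\end{proof}

From now until Section~\ref{ss:end} we assume that $\Lambda$ is an off-diagonal form that satisfies the weak boundedness condition and (2b). We do not assume (2a).

Let $\mathcal L_i$ be a finite combination of the functionals $\gamma_{IJ}$ on $\R^{d_i}$, with $|\mathcal L_i(U)|\le A_i\|U\|$ for all $U$. The form $(u_2,v_2)\mapsto\mathcal L_1(\Lambda(\cdot,\cdot;u_2,v_2))$ has norm $O(A_1)$. Applying $\mathcal L_2$ to it gives
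\begin{equation}\label{tensor}
|(\mathcal L_1\otimes\mathcal L_2)\Lambda|\lesssim A_1A_2 .
\end{equation}

For finite wavelet sums $u,v$, the definition of $\gamma_{IJ}$ gives
\begin{align*}
U(u,v)={}&\sum_{I,J}\gamma_{IJ}(U)\ip u{\psi_I}\ip v{\psi_J}+\sum_JU(1,\psi_J)\ip u{\phi_J}\ip v{\psi_J}\\
&+\sum_IU(\psi_I,1)\ip u{\psi_I}\ip v{\phi_I}.
\end{align*}
We use this in both variables and write $\hat f(I,L)=\ip f{\psi_I\otimes\psi_L}$. On $\W\times\W$ we obtain
\begin{equation}\label{nine}
\Lambda=\Gamma+B_1+B_2+B_3+B_4+\Pi ,
\end{equation}
where all the sums below are finite. The \emph{cancellative part} is
\[
\Gamma(f,g)=\sum_{I_1,J_1,I_2,J_2}\big((\gamma_{I_1J_1}\otimes\gamma_{I_2J_2})\Lambda\big)\,\hat f(I_1,I_2)\,\hat g(J_1,J_2).
\]
The first \emph{partial paraproduct} is
\[
B_1(f,g)=\sum_{I,J,L}\beta^{IJ}_L\ip f{\psi_I\otimes\phi_L}\,\hat g(J,L),\qquad\beta_L^{IJ}=\gamma_{IJ}\big(\Lambda(\cdot,\cdot;1,\psi_L)\big).
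\]
The other three are obtained from it by transposition and by interchanging the variables. The \emph{full paraproducts} make up
\begin{align*}
\Pi(f,g)=\sum_{I,L}\Big(&\sigma^1_{IL}\ip f{\phi_I\otimes\phi_L}\ip g{\psi_I\otimes\psi_L}+\sigma^2_{IL}\ip f{\psi_I\otimes\psi_L}\ip g{\phi_I\otimes\phi_L}\\
+{}&\sigma^3_{IL}\ip f{\psi_I\otimes\phi_L}\ip g{\phi_I\otimes\psi_L}+\sigma^4_{IL}\ip f{\phi_I\otimes\psi_L}\ip g{\psi_I\otimes\phi_L}\Big),
\end{align*}
where $\sigma^1,\sigma^2,\sigma^3,\sigma^4$ are $T(1),T^*(1),T_1(1),T_1^*(1)$.

\section{Proof of the main result: the cancellative part}\label{s:L2}

For $\mathbf a=(a_1,a_2)$ and $\mathbf b=(b_1,b_2)$, let $\Gamma^{\mathbf a,\mathbf b}$ be the part of $\Gamma$ in which $I_i\sim J_i$ with parameters $(a_i,b_i)$.

\begin{proposition}\label{L2}
The $L^2$ norm of $\Gamma^{\mathbf a,\mathbf b}$ is $O\big(\prod_i2^{-(a_i+b_i)\delta_i/2}\big)$.
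\end{proposition}

\begin{proof}
Fix the output index $J_1$ and the input index $I_2$. The sum over the two remaining indices equals $(\mathcal L_1\otimes\mathcal L_2)\Lambda$, where
\[
\mathcal L_1=\sum_{I_1\sim J_1}\hat f(I_1,I_2)\gamma_{I_1J_1},\qquad\mathcal L_2=\sum_{J_2:\,I_2\sim J_2}\hat g(J_1,J_2)\gamma_{I_2J_2}.
\]
By Proposition~\ref{rows} and \eqref{tensor}, it is at most a constant times
\[
2^{-b_1(d_1/2+\delta_1)-a_2(d_2/2+\delta_2)}\Big(\sum_{I_1\sim J_1}|\hat f(I_1,I_2)|^2\Big)^{1/2}\Big(\sum_{J_2:\,I_2\sim J_2}|\hat g(J_1,J_2)|^2\Big)^{1/2}.
\]
Sum over $J_1$ and $I_2$ with the Cauchy--Schwarz inequality. Each coefficient of $f$ is counted $O(2^{b_1d_1})$ times, and each coefficient of $g$ is counted $O(2^{a_2d_2})$ times. So the norm is $O(2^{-b_1\delta_1-a_2\delta_2})$.

Fixing $I_1$ and $J_2$ instead gives $O(2^{-a_1\delta_1-b_2\delta_2})$. Take the geometric mean of the two bounds.
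\end{proof}

\section{Extension to $L^p$ spaces}\label{s:Lp}

Let $M_i$ be the Hardy--Littlewood maximal operator in $x_i$, and let $f_I$ be the pairing of $f$ with $\psi_I$ in the variable to which $I$ belongs. Put
\[
S_1f=\Big(\sum_I|f_I|^2\frac{1_I}{|I|}\Big)^{1/2},\qquad Sf=\Big(\sum_{I,L}|\hat f(I,L)|^2\frac{1_{I\times L}}{|I\times L|}\Big)^{1/2},
\]
and define $S_2$ like $S_1$. For $1<q<\infty$ these square functions are bounded on $L^q$, and $M_1,M_2$ are bounded on $L^q(\ell^2)$ by the Fefferman--Stein inequality.

Given nonnegative numbers $X_I$ on $\R^d$, put $X^k=\sum_{\ell(I)=2^k}X_I|I|^{-1/2}1_I$. If $\ell(J)=2^{k-b}$, then on $J$ we have $\sum_{I\sim J}X_I\lesssim2^{kd-(k-a)d/2}M(X^{k-a})$. Hence, for nonnegative $Y_J$,
\begin{equation}\label{crude}
\sum_{I\sim J}X_IY_J\lesssim2^{(a+b)d/2}\sum_k\int M(X^{k-a})\,Y^{k-b}.
\end{equation}

For $p$ as in \eqref{range}, choose $t$ and $q$ with
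\begin{equation}\label{t}
2\Big|\frac1p-\frac12\Big|<t<\min\Big\{1,\frac{2\delta_1}{d_1},\frac{2\delta_2}{d_2}\Big\},\qquad\frac1p=\frac{1-t}2+\frac tq .
\end{equation}
Then $1<q<\infty$. This choice includes the case $p=q=2$.

\begin{proposition}\label{Lp}
$\Gamma$ is bounded on $L^p$ in the range \eqref{range}.
\end{proposition}

\begin{proof}
By Proposition~\ref{rows} and \eqref{tensor}, each coefficient of $\Gamma^{\mathbf a,\mathbf b}$ is $O(\prod_i2^{-(a_i+b_i)(d_i/4+\delta_i/2)})$. Apply \eqref{crude} in both variables, then the Cauchy--Schwarz inequality in $(k_1,k_2)$ and the Fefferman--Stein inequality. This gives
\[
|\Gamma^{\mathbf a,\mathbf b}(f,g)|\lesssim\prod_i2^{(a_i+b_i)(d_i/4-\delta_i/2)}\,\|Sf\|_q\|Sg\|_{q'}.
\]
By interpolation with Proposition~\ref{L2}, the $L^p$ norm of $\Gamma^{\mathbf a,\mathbf b}$ is
\[
O\Big(\prod_i2^{-(a_i+b_i)(\delta_i/2-td_i/4)}\Big),
\]
which is summable by \eqref{t}.
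\end{proof}

\section{The general case: partial and full paraproducts}\label{s:para}

We use the standard $H^1$--$\BMO$ inequality for sequences,
\begin{equation}\label{dual}
\sum_R|\sigma_R||c_R|\lesssim\|\sigma\|\,\Big\|\Big(\sum_R|c_R|^2\frac{1_R}{|R|}\Big)^{1/2}\Big\|_1 .
\end{equation}
It holds for dyadic cubes with the $\BMO$ norm of $\sigma$, and for dyadic rectangles with the $\BMO_{\rm prod}$ norm; see \cite[Section 4]{MO}.

\subsection{Partial paraproducts}

The following lemma is a version for smooth averages of the theorem of \cite{K,NTV}. It is proved in the appendix. The logarithm cannot be removed \cite{NPTV}.

\begin{lemma}\label{carleson}
Let $\beta_L\in\C^n$ satisfy $\|(\beta_L\cdot e)_L\|_{\BMO}\le|e|$ for all $e\in\C^n$. Then for $F\in L^2(\R^d;\C^n)$,
\[
\Big(\sum_L|\beta_L\cdot\ip F{\phi_L}|^2\Big)^{1/2}\lesssim\log(2n)\,\|F\|_2 .
\]
\end{lemma}

\begin{proposition}\label{partial}
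The forms $B_1,\dots,B_4$ are bounded on $L^p$ in the range \eqref{range}.
\end{proposition}

\begin{proof}
The hypotheses and the range are invariant under transposition and under interchange of the variables, so we treat $B_1$. Write $d=d_1$ and $\delta=\delta_1$, and let $B^{a,b}$ be the part of $B_1$ with $I\sim J$.

Let $(y_L)$ be finitely supported on indices $L\subset Q$, with $\sum|y_L|^2\le|Q|^{-1}$. By (OD2) and (2b), the form $U=\sum_Ly_L\Lambda(\cdot,\cdot;1,\psi_L)$ has $\|U\|\lesssim1$. Apply Proposition~\ref{rows} to $U$ and take the supremum over $Q$ and $(y_L)$. We get
\begin{align}
\Big\|\sum_{I\sim J}c_I\beta^{IJ}\Big\|_{\BMO}&\lesssim2^{-b(d/2+\delta)}\Big(\sum_I|c_I|^2\Big)^{1/2}&&\text{for each }J,\label{weak}\\
\|\beta^{IJ}\|_{\BMO}&\lesssim2^{-\max(a,b)(d/2+\delta)}&&\text{for }I\sim J.\label{single}
\end{align}

For each $J$, apply Lemma~\ref{carleson} to the vectors $(\beta_L^{IJ})_{I\sim J}$ and the function $F_J=(f_I)_{I\sim J}$. The dimension is $O(2^{ad})$, and \eqref{weak} is the required hypothesis. Since $\sum_J\|F_J\|_2^2\lesssim2^{bd}\|f\|_2^2$, the Cauchy--Schwarz inequality gives
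\begin{equation}\label{B2}
|B^{a,b}(f,g)|\lesssim(1+a)\,2^{-b\delta}\|f\|_2\|g\|_2 .
\end{equation}

This does not decay in $a$, so we need a second bound. By \eqref{single} and \eqref{dual},
\[
|B^{a,b}(f,g)|\lesssim2^{-\max(a,b)(d/2+\delta)}\int_{\R^{d_2}}\sum_{I\sim J}M_2f_I\cdot S_2g_J\,dx_2 .
\]
Use \eqref{crude} for each $x_2$, then the Cauchy--Schwarz inequality in $k$ and the Fefferman--Stein inequality in each variable. For $1<q<\infty$ this gives
\begin{equation}\label{Bq}
|B^{a,b}(f,g)|\lesssim2^{bd/2-\max(a,b)\delta}\|S_1f\|_q\|Sg\|_{q'} .
\end{equation}
Interpolating \eqref{B2} and \eqref{Bq} with the parameter $t$ of \eqref{t}, we bound the $L^p$ norm of $B^{a,b}$ by a constant times
\[
(1+a)\,2^{-b(\delta-td/2)}\,2^{-t\delta(a-b)_+}.
\]
This is summable over $a,b\ge0$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}\label{ss:end}\

\emph{{\rm(2)} implies {\rm(1)} and the $L^p$ bounds.}
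The full paraproducts are estimated in the usual way \cite{J,PV}. By \eqref{dual}, the term of $\Pi$ containing $\sigma^1$ is $O(\int M_1M_2f\cdot Sg)$. The term containing $\sigma^3$ is at most a constant times
\[
\int\Big(\sum_I(M_2f_I)^2\frac{1_I}{|I|}\Big)^{1/2}\Big(\sum_L(M_1g_L)^2\frac{1_L}{|L|}\Big)^{1/2}.
\]
Both are $O(\|f\|_p\|g\|_{p'})$ for $1<p<\infty$, and the other two terms are of the same types with $f$ and $g$ interchanged. By \eqref{nine}, Propositions~\ref{Lp} and~\ref{partial} and Lemma~\ref{dense}, $\Lambda$ is bounded on $L^p$ in the range \eqref{range}. The forms $\Lambda_1,\Lambda_2$ satisfy the same hypotheses.

\smallskip
\emph{{\rm(1)} implies {\rm(2)}.}
The weak boundedness condition is clear. For (2b), let $(u_1,v_1)$ be a near pair. Then $U=\Lambda(u_1,v_1;\cdot,\cdot)$ has $L^2$ norm $O(1)$ and $\|U\|_\far\lesssim1$. Given a dyadic cube $Q$, take a smooth $\zeta$ with $1_{8\kappa Q}\le\zeta\le1_{16\kappa Q}$. Then $\sum_L|U(\zeta,\psi_L)|^2\lesssim|Q|$. For $L\subset Q$, \eqref{tail} gives
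\[
|U(1-\zeta,\psi_L)|^2\lesssim|L|\,(\ell(L)/\ell(Q))^{2\delta_2},
\]
and the sum of these over $L\subset Q$ is also $O(|Q|)$. By symmetry, (2b) follows.

Propositions~\ref{Lp} and~\ref{partial} are now available, so \eqref{nine} shows that $\Pi$ is $L^2$ bounded on $\W\times\W$. Let $\mathcal F$ be a finite set of pairs $(I,L)$ with $I\times L\subset\Omega$, and put
\[
g=\sum_{\mathcal F}\overline{\sigma^1_{IL}}\,\psi_I\otimes\psi_L,\qquad E=\bigcup_{\mathcal F}3\kappa I\times3\kappa L .
\]
The strong maximal theorem gives $|E|\lesssim|\Omega|$. Choose $j$ so that $2^{-j}$ is smaller than all the side lengths in $\mathcal F$, and let
\[
f_l=\big((P_j-P_{-l})\otimes(P_j-P_{-l})\big)1_E\in\W .
\]

Consider a term of $\Pi(f_l,g)$ in which the pairing with $g$ is not zero, and let $\theta_1\otimes\theta_2$ be the function paired with $f_l$. By \eqref{orth} there is $(I_0,L_0)\in\mathcal F$ with the following property. Either $\theta_1=\phi_{I_0}$, or $\theta_1=\psi_I$ with $\ell(I)<\ell(I_0)$ and $\kappa I\cap\kappa I_0\ne\emptyset$; and the same alternative holds for $\theta_2$ and $L_0$. In particular $\theta_1\otimes\theta_2$ vanishes outside $E$.

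If one $\theta_i$ is a wavelet of side length at most $2^{-j}$, the term is zero for all $l$. Finitely many terms remain. For them $P_j\theta_i=\theta_i$, so
\[
\lim_{l\to\infty}\ip{f_l}{\theta_1\otimes\theta_2}=\ip{1_E}{\theta_1\otimes\theta_2}=\int\theta_1\int\theta_2 .
\]
This is $1$ for the terms containing $\sigma^1$ and $0$ for the others. Therefore
\[
\|g\|_2^2=\sum_{\mathcal F}|\sigma^1_{IL}|^2=\lim_{l\to\infty}\Pi(f_l,g)\lesssim|E|^{1/2}\|g\|_2 ,
\]
and $T(1)\in\BMO_{\rm prod}$. The same argument applied to $T^*$, $T_1$ and $T_1^*$ gives (2a).\qed

\begin{remark}\label{alone}
The proof shows that an off-diagonal form $\Lambda$, taken alone, is bounded on $L^2$ if and only if it satisfies the weak boundedness condition and (2b), and $\Pi$ is bounded. In that case $T(1),T^*(1)\in\BMO_{\rm prod}$.
\end{remark}

\section{Counterexamples}\label{s:ex}

This section proves Theorem~\ref{sharp}. To disprove (2)$\Rightarrow$(1), it is enough to find forms $\Lambda^{(n)}$ that satisfy the hypotheses uniformly and whose $L^2$ norms tend to infinity. Indeed, the hypotheses pass to $\sum\lambda_n\Lambda^{(n)}$ for $\lambda\in\ell^1$, because the limits in Section~\ref{s:T1} converge uniformly. For fixed $f,g$ the sequence $\Lambda^{(n)}(f,g)$ is bounded, by weak boundedness. So the uniform boundedness principle on $\ell^1$ yields an unbounded sum.

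For a far pair we write $\ell=\ell(Q)$ and $D=2^k\ell$. The two supports are at distance at least $D/4$, and their union has diameter $O(D)$. A bump $v$ with mean zero adapted to $Q$ satisfies
\begin{equation}\label{c2}
\Big(\sum_{\ell(I)=\lambda}|\ip v{\psi_I}|^2\Big)^{1/2}\lesssim\min\{1,\ell/\lambda\}^{d/2+1},
\end{equation}
and, when $d=1$,
\begin{equation}\label{c1}
\sum_{\ell(I)=1}|\ip v{\psi_I}|\lesssim\ell^{1/2}\min\{1,\ell\}.
\end{equation}

We use a classical family of paraproducts, going back to Ching \cite{Ch}. Let $\theta$ be real, even and Schwartz on $\R^d$, with $\hat\theta=1$ for $|\xi|\le1/16$ and $\hat\theta=0$ for $|\xi|\ge1/8$. Put $\theta_j=2^{jd}\theta(2^j\cdot)$ and let $x^1$ be the first coordinate of $x$. For a finitely supported sequence $y$ define
\[
\pi_yh=\sum_{j\ge1}y_j\cos(2^jx^1)\,(h*\theta_j).
\]
The terms have disjoint spectra, so $\|\pi_y\|_{2\to2}\lesssim\|y\|_2$. The kernel is standard, with $\delta=1$ and constant $O(\|y\|_\infty)$. Also $\pi_y^*1=0$, while $\pi_y1=\sum y_j\cos(2^jx^1)$ has $\BMO$ norm comparable to $\|y\|_2$. Hence
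\begin{equation}\label{piy}
|\ip{\pi_yu}v|+\|\pi_y1\|_{\BMO}\lesssim\|y\|_2\qquad\text{for all test pairs }(u,v).
\end{equation}
Fix a Schwartz function $h_0$ with $\|h_0\|_2=1$ and spectrum in $|\xi|\le1/8$. Then $\pi_yh_0=h_0\sum y_j\cos(2^jx^1)$, which has norm $\|y\|_2/\sqrt2$.

\subsection{Proof of (i)}
Here bumps are those of \cite{PV}: Schwartz functions that, together with their derivatives, decay to a fixed order, at least $2$, away from an interval or rectangle. For an operator $U$ on $\R$, let $|U|_{CZ}$ be its standard kernel constant with $\delta=1$, and $|U|_{WB}$ its weak boundedness constant. For a tensor product $T=V\otimes\pi_y$, the constants in the product kernel estimates and in the mixed WB-CZ conditions are at most a multiple of
\begin{equation}\label{pvconst}
|V|_{CZ}|\pi_y|_{CZ}+|V|_{CZ}|\pi_y|_{WB}+|V|_{WB}|\pi_y|_{CZ}.
\end{equation}

On bumps $u,v$ adapted to an interval of length $\ell$, the $j$-th term of $\pi_y$ contributes $O(|y_j|\min\{2^j\ell,(2^j\ell)^{-1}\})$. The first bound comes from $\|u\|_1\|v\|_1\|\theta_j\|_\infty$, and the second from $2^{-j}\|u\|_2\|v'\|_2$. So $|\pi_y|_{WB}\lesssim\|y\|_\infty$.

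Let $n$ be large, and let $y$ have $n^6$ entries equal to $n^{-3}$ and the rest zero. Then $\|y\|_2=1$. The quantity \eqref{pvconst} is $O(1)$ as soon as $|V|_{CZ}\lesssim n^3$ and $|V|_{WB}\lesssim1$. Write $\psi=\psi_{[0,1)}$.

\emph{First example.} Take $Vh=n\ip h\psi\,\psi(\cdot-n)$, so that $|V|_{CZ}\lesssim n^3$. For an interval $I$ put $\omega_I(x)=|I|^{-1/2}(1+|x-c(I)|/|I|)^{-1}$. One of the functions $\psi$, $\psi(\cdot-n)$ is supported at distance at least $n/4$ from $c(I)$. Hence
\[
n\,\ip{\omega_I}{|\psi|}\,\ip{\omega_I}{|\psi(\cdot-n)|}\lesssim1 .
\]
This gives $|V|_{WB}\lesssim1$. It also gives the weak boundedness of $T$ for bumps $F$ adapted to a rectangle $I\times I'$, whether or not they are tensor products, because $\|F(x_1,\cdot)\|_2\lesssim\omega_I(x_1)$ and $\|\pi_y\|\lesssim1$. In particular the forms are equicontinuous on Schwartz functions.

Since $V1=V^*1=0$, the four functions in (2a) vanish. The only nonzero functions in (2b) are $\ip{Vu_1}{v_1}\pi_y1$, and they are bounded in $\BMO$. But $\|T\|_{2\to2}\approx n$.

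\emph{Second example.} Take $Vh=n^{-1/2}\ip h{\chi(\cdot/n)}\psi$. Then $\|V\|_{2\to2}\lesssim1$ and $|V|_{CZ}\lesssim n^{3/2}$. The operators $T^{(n)}=V\otimes\pi_y$ and their partial adjoints have norm $O(1)$. On the other hand,
\[
\ip{T^{(n)}(1)}{\psi\otimes v}=n^{1/2}\Big(\int\chi\Big)\ip{\pi_y1}v .
\]
For each finite wavelet sum $v$ this is bounded in $n$, as $\|y\|_\infty=n^{-3}$. As a functional of $v$ it has $\BMO$ norm comparable to $n^{1/2}$. By the uniform boundedness principle there is $\lambda\in\ell^1$ such that, for $T=\sum\lambda_nT^{(n)}$, the functional $\ip{T(1)}{\psi\otimes\cdot}$ is not in $\BMO$. So $T$ satisfies (1), and $T(1)\notin\BMO_{\rm prod}$.\qed

\subsection{Proof of (ii) and (iv)}
Let $n$ be large. For a test pair $(u,v)$ on $\R$, defined with \eqref{farr}, consider the vectors
\[
\mathbf u=\big(\ip u{\psi(\cdot-s)}\big)_{s=1}^n,\qquad\mathbf v=\big(\ip v{\psi(\cdot-2n-s)}\big)_{s=1}^n .
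\]
We claim that
\begin{equation}\label{vec}
\min\{\|\mathbf u\|_1\|\mathbf v\|_{r'},\ \|\mathbf u\|_{r'}\|\mathbf v\|_1\}\lesssim n^{1/r'+\delta}.
\end{equation}
We may assume that both vectors are nonzero. If the pair is near, its interval has length $\gtrsim n$, so all entries are $O(n^{-1/2})$ and \eqref{vec} follows. If it is far, then $D\lesssim n$. Measure the bump in $\ell^1$, using \eqref{c1}, and the other function in $\ell^{r'}$. The product is $O(\min\{1,\ell\}D^{1/r'}(D/\ell)^\delta)$, which proves \eqref{vec}.

Let $A$ be an array indexed by $\{1,\dots,n\}^m$, viewed as an $m$-linear form, and define a form of rank one in $m$ parameters by
\[
\Lambda(u_1,v_1;\dots;u_m,v_m)=A(\mathbf u_1,\dots,\mathbf u_m)\,A(\mathbf v_1,\dots,\mathbf v_m).
\]
It vanishes when one argument is the constant $1$, and its $L^2$ norm is $\sum_s|A(s)|^2$. For $E\subset\{1,\dots,m\}$, let $\nu_E$ be the norm of $A$ when the arguments in $E$ are measured in $\ell^{r'}$ and the others in $\ell^1$. By \eqref{vec}, the values of $\Lambda$ on test pairs are $O(n^{m(1/r'+\delta)}\max_E\nu_E\nu_{E^c})$. So it suffices to make
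\[
\mathcal R=\frac{\sum_s|A(s)|^2}{n^{m(1/r'+\delta)}\max_E\nu_E\nu_{E^c}}
\]
tend to infinity.

For (ii), let $m=2$, $r<2$ and $n=4^j$. Let $A$ be block diagonal, with $\sqrt n$ Hadamard blocks of size $\sqrt n$. Then $\sum|A(s)|^2=n^{3/2}$, $\nu_\emptyset=1$ and $\nu_{\{1\}}=\nu_{\{2\}}=n^{1/(2r)}$. The $\ell^2$ operator norm of $A$ is $n^{1/4}$, so H\"older's inequality gives $\nu_{\{1,2\}}\le n^{5/4-2/r'}$. Hence
\[
\mathcal R\ge n^{\min\{1/r-1/2,\,1/4\}-2\delta},
\]
which tends to infinity when $\delta$ is small.

For (iv) we may assume $2\le r<\infty$. Let $m=3$ and
\[
A(s)=\exp\big(2\pi i(s_1s_2+s_2s_3+s_3s_1)/n\big).
\]
When one index is fixed, this is the Fourier matrix multiplied on both sides by unimodular diagonal matrices. By the Hausdorff--Young inequality, $\nu_E\le n^{1/r}$ for $|E|=2$. It follows that $\nu_E\le n^{2/r}$ for $|E|=3$. Also $\nu_E=n^{1/r}$ for $|E|=1$, and $\nu_\emptyset=1$. Hence $\mathcal R\ge n^{1/r-3\delta}$, which tends to infinity if $\delta<1/(3r)$.\qed

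\subsection{Proof of (iii)}
Let $b$ be large and $m=\lfloor2^{b/(2\alpha)}\rfloor$. Let $K$ run over the dyadic intervals in $[0,2^{b+m})$ with $|K|>2^b$, and put
\[
e_K=|K|^{-1/2}\sum_{I\subset K,\ |I|=1}\psi_I .
\]
To each $K$ attach the $2^b$ dyadic intervals $J\subset K+2|K|$ of length $2^{-b}|K|$. Each such $J$ determines $K$. Label these intervals by distinct positive integers $j(J)$, and define
\[
\Lambda(u_1,v_1;u_2,v_2)=2^{-b/2}b^{-\alpha}\ip{\pi_yu_2}{v_2},\qquad y_{j(J)}=\ip{u_1}{e_K}\ip{v_1}{\psi_J}.
\]
Every expression with the constant $1$ in the first variable vanishes. By \eqref{piy}, all the other hypotheses hold uniformly if $\|y\|_2\lesssim2^{b/2}b^\alpha$ for every test pair $(u_1,v_1)$ defined with \eqref{farlog}.

For near pairs, $\|y\|_2\le1$. For a far pair only $O(1)$ intervals $K$ contribute, and they have $|K|\approx D$. If $v_1$ is the bump, \eqref{c2} gives
\[
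\|y\|_2\lesssim2^{k/2}k^\alpha\min\{1,2^{b-k}\}^{3/2}\lesssim2^{b/2}b^\alpha .
\]
If $u_1$ is the bump, \eqref{c1} and $2^k\lesssim2^{b+m}/\ell$ give
\[
\|y\|_2\lesssim D^{-1/2}\ell^{1/2}\min\{1,\ell\}\,2^{k/2}k^\alpha=\min\{1,\ell\}\,k^\alpha\lesssim(b+m)^\alpha\lesssim2^{b/2}.
\]

Now let $f=\sum_I\psi_I\otimes h_0$, summed over the unit dyadic intervals in $[0,2^{b+m})$. Then
\[
\|Tf\|_2^2=\tfrac12\,2^{-b}b^{-2\alpha}\sum_K2^b|K|=\tfrac12\,m\,b^{-2\alpha}\|f\|_2^2 ,
\]
and $mb^{-2\alpha}\to\infty$.\qed

\subsection{Proof of (v)}
By symmetry we may assume $1/p\ge1/2+\delta/d$, where $d=d_1$ and $\delta=\delta_1$. Let $J_1,J_2,\dots$ enumerate the wavelet indices of side length $1$ in $\R^{d}$, with $J_1$ on the cube $[0,1)^d$. Put $c_j=(1+|c(J_j)|)^{-d/2-\delta}$, so that $(c_j)\in\ell^2\setminus\ell^p$. Define
\[
\Lambda(u_1,v_1;u_2,v_2)=\ip{\pi_yu_2}{v_2},\qquad y_j=c_j\ip{u_1}{\psi_{J_1}}\ip{v_1}{\psi_{J_j}} .
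\]
Every expression with the constant $1$ in the first variable vanishes, because $(c_j)\in\ell^2$ and $\ip{\chi(\cdot/R)}{\psi_{J_j}}=O(1/R)$.

For a near pair $(u_1,v_1)$ we have $\|y\|_2\le1$. For a far pair, $y_j\ne0$ forces $c_j\lesssim D^{-d/2-\delta}$. So \eqref{far} and \eqref{c2} give
\[
\|y\|_2\lesssim D^{-d/2-\delta}(D/\ell)^{d/2+\delta}\min\{1,\ell\}^{d/2+1}\le1 .
\]
By \eqref{piy}, $\Lambda$ is an off-diagonal form that satisfies (2), and hence (1).

Let $G=T(\psi_{J_1}\otimes h_0)$. Its coefficients in the first variable are $G_{J_j}=c_jh_0\cos(2^jx_2^1)$, so $\|G_{J_j}\|_p\gtrsim c_j$. The supports of the $\psi_{J_j}$ have bounded overlap, whence $\|G\|_p^p\gtrsim\sum_jc_j^p=\infty$.\qed

\section{Appendix}

We prove Lemma~\ref{carleson}. Write $F_L$ for the average of $F$ over the cube $L$.

\emph{Reduction to averages.} The hypothesis gives $|\beta_L|^2\le|L|$. We also have
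\[
\sum_L|L|\,|\ip F{\phi_L}-F_L|^2\lesssim\|F\|_2^2 .
\]
To see this, let $\Delta_iF$ be the sum of the martingale differences of $F$ on the cubes of side $2^i$. Its contribution to the terms with $\ell(L)=2^l$ is $O(2^{-|i-l|}\|\Delta_iF\|_2^2)$. For $i\le l$ this follows from the smoothness of $\phi_L$. For $i>l$ it holds because only the cubes $L$ near a jump of $\Delta_iF$ contribute. Minkowski's and Young's inequalities then give the claim. So we may replace $\ip F{\phi_L}$ by $F_L$.

\emph{Bounded functions.} Let $P$ be a dyadic cube and let $|G|\le1$ on $P$. We show that
\begin{equation}\label{locC}
\sum_{L\subset P}|\beta_L\cdot G_L|^2\lesssim\log^2(2n)\,|P| .
\end{equation}
For $j\ge0$ let $\mathcal S_j$ be the following stopping family. It contains $P$, and with each cube $Q$ it contains the maximal dyadic $Q'\subset Q$ such that $|G_{Q'}-G_Q|>2^{-j}$. Orthogonality of martingale differences gives
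\[
\sum_{Q\in\mathcal S_j}|Q|\le(1+4^j)|P| .
\]
Let $Q_j(L)$ be the smallest cube of $\mathcal S_j$ that contains $L$, so that $|G_L-G_{Q_j(L)}|\le2^{-j}$. With $m=\lceil\log_4n\rceil$, write
\[
G_L=G_{Q_0(L)}+\sum_{j=1}^m\big(G_{Q_j(L)}-G_{Q_{j-1}(L)}\big)+\big(G_L-G_{Q_m(L)}\big).
\]
The $j$-th difference has length at most $3\cdot2^{-j}$. It depends only on the smallest cube of $\mathcal S_j\cup\mathcal S_{j-1}$ containing $L$. Applying the hypothesis on each such cube, we see that it contributes $O(4^{-j}\cdot4^j|P|)$ to the sum of squares. The first term contributes $O(|P|)$ in the same way. The last contributes at most $4^{-m}\sum_{L\subset P}|\beta_L|^2\le4^{-m}n|P|\le|P|$. Minkowski's inequality gives \eqref{locC}.

\emph{General functions.} Let $\Omega_k$ be the union of the dyadic cubes on which $|F|$ has average greater than $2^k$. Let $G^k$ be the good part of $F$ in the Calder\'on--Zygmund decomposition at height $2^{k+1}$, so that $|G^k|\lesssim2^k$. Every $L$ with $F_L\ne0$ lies in $\Omega_k$ but not in $\Omega_{k+1}$ for exactly one $k$, and then $F_L=G^k_L$. Apply \eqref{locC} on the maximal cubes of $\Omega_k$ and sum over $k$:
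\[
\sum_L|\beta_L\cdot F_L|^2\lesssim\log^2(2n)\sum_k4^k|\Omega_k|\lesssim\log^2(2n)\,\|F\|_2^2 .
\]
The last step is the dyadic maximal theorem.\qed

\end{document}
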